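\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\err}{err}

\title{Blocking Sets in Random Subsets of Projective Planes\\ via Spread Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every large $N$ there is a pairwise balanced design on $N$
points, with all blocks of size $(1+o(1))\sqrt N$, in which every blocking set
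has $\Omega(\log N/\log\log N)$ points in some block. This answers a question
of Erd\H{o}s from 1981 in the negative. The result follows from a stronger form
of a conjecture of Alon: with high probability, every blocking set inside a
random half of a projective plane of order $q$ has $\Omega(q\log q/\log\log q)$
points. If instead each point is deleted with probability $\delta$, where
$1/q\le\delta\le1/\log q$, then the smallest surviving blocking set has size
$\Theta(q\log q/\log\delta^{-1})$.

The proof places probability weights on blocking sets and measures their pair
correlations by a quadratic score. A small score forces near independence along
most lines, and it follows that a spread weight cannot be supported on small
blocking sets. This yields a container theorem for the small blocking sets of
an arbitrary projective plane.
\end{abstract}

\section{Introduction}

Blocking sets are a classical subject of finite geometry. A set of points in a
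projective plane is a \emph{blocking set} if it meets every line. In a plane of
order $q$ the smallest blocking sets are the lines, which have $q+1$ points, and
Bruen~\cite{Bruen} proved that a blocking set containing no line has at least
$q+\sqrt q+1$ points. Blokhuis~\cite{Blokhuis} raised this to $3(q+1)/2$ for
Desarguesian planes of odd prime order. Jamison~\cite{Jamison} and Brouwer and
Schrijver~\cite{BrSch} showed that $2q-1$ points are needed to block the lines
of a Desarguesian affine plane. All of these bounds are linear in $q$.

Our concern is with blocking sets in designs whose blocks are large. A
\emph{pairwise balanced design} is a family of subsets of a point set, called
\emph{blocks}, such that any two points lie in exactly one block. A blocking set
of a design is a set of points meeting every block. In 1981,
Erd\H{o}s~\cite{Erdos} asked whether for every $c>0$ there is a constant $C$
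with the following property: every pairwise balanced design on $N$ points whose
blocks have more than $c\sqrt N$ points has a blocking set with at most $C$
points in each block.

When all blocks have size $\Theta(\sqrt N)$, a random choice gives a blocking
set with $O(\log N)$ points in each block; see Erd\H{o}s, Silverman and
Stein~\cite{ESS}. Alon~\cite{Alon} showed that this is best possible for
\emph{partial} designs, in which two points lie in at most one block. His blocks
are random halves of the lines of a projective plane, chosen independently for
different lines. That independence makes a union bound over all small sets
possible, but it also leaves most pairs of points uncovered. To keep a design,
a point must be deleted from all of its lines at once, and far less randomness
is then available.

Our main result answers the question of Erd\H{o}s, even when the blocks are
asymptotically as large as the lines of a projective plane.

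\begin{theorem}\label{thm:design}
For every sufficiently large $N$, there is a pairwise balanced design on $N$
points, with all blocks of size $(1+o(1))\sqrt N$, in which every blocking set
meets some block in $\Omega(\log N/\log\log N)$ points.
\end{theorem}

Alon~\cite{Alon} proposed the following route to a counterexample. For a set $R$
of points of a projective plane, let $\tau(R)$ be the least size of a blocking
set of the plane that is contained in $R$. Let $R_\delta$ be the random set
obtained by deleting each point independently with probability $\delta$. The
traces of the lines on $R_\delta$ form a pairwise balanced design, and a
blocking set with $tq$ points has about $t$ points on an average line. So it is
enough to show that $\tau(R_{1/2})$ is superlinear.

\begin{conjecture}[\cite{Alon}]\label{conj:alon}
There is a function $f(q)\to\infty$ such that, in a projective plane of order
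$q$, with high probability $\tau(R_{1/2})>f(q)\,q$.
\end{conjecture}

We prove the conjecture in a quantitative form that allows $\delta$ to tend to
zero. All logarithms are natural.

\begin{theorem}\label{thm:random}
Let $\Pi$ be a projective plane of order $q$, and let $0<\delta\le1/2$. With
probability tending to $1$ as $q\to\infty$, uniformly in $\Pi$ and $\delta$,
\[
\frac{q\log q}{2000\log(\delta^{-1}\log q)}
\le\tau(R_\delta)\le
\frac{2q\log q}{\log\delta^{-1}}+4q .
\]
\end{theorem}

The two bounds have the same order when $1/q\le\delta\le1/\log q$. They also
show that $\tau(R_\delta)/q\to\infty$ exactly when $\delta=q^{-o(1)}$. For
$\delta=1/2$, Conjecture~\ref{conj:alon} follows with
$f(q)=\Omega(\log q/\log\log q)$. Alon suggested that $f(q)=\Omega(\log q)$ may
hold. We do not prove this, and a factor of $\log\log q$ remains in that case.
To our knowledge, no superlinear lower bound was known before.

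The closest earlier results are lower bounds on $\varepsilon$-nets for lines in
the real plane. Alon~\cite{AlonNet} obtained the first superlinear bound. Balogh
and Solymosi~\cite{BSol} and Balogh and Samotij~\cite{BSam} improved it by
applying the hypergraph container method~\cite{BMS,ST} to random subsets of
grids, and Hoshen and Samotij~\cite{HS} recently reached the optimal order. In
that problem one may choose the point set. In~\cite{BSol,BSam} it is made so
sparse that the relevant hypergraph has at most logarithmic uniformity. In
Conjecture~\ref{conj:alon}, each line keeps about $q/2$ points, which is
comparable to the size of the sets that must be excluded.

Our approach has parallels with the work of Wang and Wang~\cite{WW} on induced
size--Ramsey numbers. They find a cycle with none of its possible chords present
by means of spread weights, a quadratic score on pairs, a compression into
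containers and a greedy covering step. We need a line with none of its points
present, and our greedy covering step and the quadratic form of our score follow theirs.
In~\cite{WW} the expected number of chords is less than one, so a first moment
argument finds an induced cycle. Here an average line contains many points of
the blocking set. We put the weight on the blocking sets themselves
and let the score measure correlation between pairs of points. The main new step
is that a small pair score controls correlations of much higher order along
lines.

Several other ideas in the proof are borrowed. Spread measures originate with
Talagrand~\cite{Talagrand}. That conditioning on a random sample reduces pair
correlations is the pinning, or correlation rounding, principle of
Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}. Kozma and
Samotij~\cite{KS} used conditioning to obtain near independence along the edges
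of a hypergraph, for product measures conditioned on a decreasing event; our
weights have no such monotonicity. Recovering a locally constrained object from
a random sample is the idea behind the bound of Katz and Trevisan~\cite{KT} for
locally decodable codes. Finally, the use of truncated inclusion--exclusion
under limited independence goes back at least to~\cite{EGLNV}. Apart from
standard inequalities and the prime number theorem, the proofs below are
self-contained.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} sketches the argument. Section~\ref{sec:spread}
introduces the pair score and shows that a spread weight on small sets misses a
line. Section~\ref{sec:compression} turns this into a container theorem, from
which Theorems~\ref{thm:random} and~\ref{thm:design} are deduced in
Section~\ref{sec:proofs}. Section~\ref{sec:concluding} lists some open
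questions.

\section{Proof overview of Theorem~\ref{thm:random}}\label{sec:overview}

For this sketch, take $\delta=1/2$ and consider blocking sets with at most $tq$
points. A direct union bound fails, since there are $q^{\Omega(q)}$ minimal
blocking sets of size $2q$. For example, remove one point from a line, and add
one point on each of the other lines through it. However, each such set contains
almost all of a line, and no line comes close to surviving in $R_{1/2}$. We show
that a similar explanation exists for every small blocking set.

\medskip
\noindent\textbf{Step 1: Spread weights and the pair score.}
Let $B$ be drawn from a probability weight on sets of size $b\le tq$. Reveal a
random subset $F$ of $B$ with about $q/\log^2q$ points, and let $p_F(v)$ be the
conditional probability that $v\in B$. The pair score of $F$ measures how far
the events $u\in B$ and $v\in B$ are from being conditionally independent,
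summed over all pairs. A large score means that revealing one more point causes
a large drop in entropy. Hence the score is usually small, and by
Cauchy--Schwarz the typical correlation is at most $q^{-1/2+o(1)}$.

\medskip
\noindent\textbf{Step 2: From pairs to lines.}
Suppose that we also condition on $j$ collinear points of $B$. The result looks
like a slightly larger random sample, up to a factor $(\log q)^{O(j)}$ in
probability. Two points determine a line, so the extra points can be recovered
from the enlarged sample and the pair under consideration. The pair estimate
therefore extends to collinear $j$-tuples, for $j$ up to a small multiple of
$\log q/\log\log q$.

\smallskip
\noindent\textbf{Finding a missed line.}
Near independence of order $O(t)$ is enough to show that a typical line misses
$B$ with positive probability, unless the line contains a point with $p_F(v)$
close to $1$. If $B$ is always a blocking set, there must thus be at least $q/2$
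such points. They form a \emph{core} which is determined by $F$ and lies almost
entirely in $B$. In other words, the weight is not spread.

\medskip
\noindent\textbf{Step 3: Compression and the union bound.}
We apply Step 2 repeatedly to the uniform weight on the blocking sets not yet
accounted for. This gives $e^{o(q)}$ cores such that every small blocking set
contains most of one of them. A fixed core loses about half of its points in
$R_{1/2}$, except with probability $e^{-\Omega(q)}$, so a union bound over the
cores finishes the proof.

\section{Spread weights, pair scores, and missed lines}\label{sec:spread}

The goal of this section is Lemma~\ref{lem:spread-misses}, which says that a
spread weight on small sets gives positive weight to a set that misses a line.
We set up the weights in Section~\ref{sec:weights} and bound the pair score in
Section~\ref{sec:score}. Section~\ref{sec:lines} passes from pairs to collinear
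tuples, and Section~\ref{sec:missed} finds the missed line.

Fix a projective plane of order $q$, where $q$ is larger than a suitable
absolute constant. Let $V$ be its point set and let $n=q^2+q+1$. There are $n$
points and $n$ lines, each line has $q+1$ points, and each point lies on $q+1$
lines. Let $0<\eta\le1/2$ and let $t$ be a positive integer such that
\begin{equation}\label{eq:hyp}
W^{500t}\le q,\qquad\text{where } W=\eta^{-1}\log q .
\end{equation}
Set $J=40t$ and $m=\lceil q/W^2\rceil$, and let $b$ be an integer with
$q<b\le tq$. From \eqref{eq:hyp} we get the following inequalities, which are
used throughout:
\begin{equation}\label{eq:params}
500t\le\log q\le W,\qquad \log n\le3\log q,\qquad
J\le m\le\frac{2q}{W^2}\le\frac q4,\qquad \frac bm\le tW^2 .
\end{equation}

\subsection{Spread weights on point sets}\label{sec:weights}

A \emph{probability weight} is a function $\mu\colon\binom Vb\to[0,1]$ whose
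values sum to $1$.

\begin{defn}\label{def:spread}
A \emph{core} is a set $K\subseteq V$ with $|K|\ge q/2$. It \emph{captures} a
set $B$ if $|K\setminus B|\le\eta|K|$. A probability weight is \emph{spread} if,
for every core $K$, the sets captured by $K$ have total weight less than
$\frac14n^{-2m}$.
\end{defn}

Until Section~\ref{sec:missed}, let $\mu$ be an arbitrary probability weight.
For $G\subseteq V$, let $d(G)=\sum_{B\supseteq G}\mu(B)$. If $d(G)>0$ and
$S\subseteq V$, define
\[
p_G(S)=\frac{d(G\cup S)}{d(G)} .
\]
We abbreviate $p_G(\{v_1,\dots,v_j\})$ to $p_G(v_1,\dots,v_j)$. Note that
$p_G(v)=1$ for $v\in G$, and that $\sum_{v\in V}p_G(v)=b$.

Choose $B$ according to $\mu$, order its points uniformly at random, and let
$F_s$ be the set of the first $s$ points. For an $s$-set $G$ and any
$S\subseteq V$,
\begin{equation}\label{eq:law}
\PP(F_s=G\text{ and }S\subseteq B)=d(G\cup S)\Big/\binom bs .
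\end{equation}
In particular $\PP(S\subseteq B\mid F_s=G)=p_G(S)$. Given $F_s=G$, the next
point is $u\notin G$ with probability $p_G(u)/(b-s)$.

\subsection{The pair score}\label{sec:score}

For $G$ with $d(G)>0$, define the \emph{pair score} and the \emph{total
covariance} by
\[
\score(G)=\sum_{u\ne v}\Big(\sqrt{p_G(u,v)}-\sqrt{p_G(u)p_G(v)}\Big)^2,
\qquad
\cov(G)=\sum_{u\ne v}\big|p_G(u,v)-p_G(u)p_G(v)\big| .
\]
Both sums are over ordered pairs of distinct points. Pairs that meet $G$
contribute nothing. The sums of $p_G(u,v)$ and of $p_G(u)p_G(v)$ over all pairs
are each at most $b^2$. Writing
$|x-y|=|\sqrt x-\sqrt y|(\sqrt x+\sqrt y)$ and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:cs}
\cov(G)\le2b\sqrt{\score(G)} .
\end{equation}

We first show that the score of a random sample is small on average.

\begin{lemma}\label{lem:score}
We have $\sum_{s=m}^{2m-1}\E\score(F_s)\le2b^2\log n$.
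\end{lemma}

\begin{proof}
Let $G$ be a set with $d(G)>0$ and $|G|\le2m$. Put $r=b-|G|$ and
\[
\Phi(G)=\sum_{v\notin G}p_G(v)\log p_G(v),
\]
where $0\log0=0$. Since $\sum_{v\notin G}p_G(v)=r$, Jensen's inequality gives
$-b\log n\le\Phi(G)\le0$.

Now let $|G|=s<2m$. In the rest of the proof, all sums are over ordered pairs of
distinct points $u,v\notin G$, and we write $x_{uv}=p_G(u,v)$ and
$y_{uv}=p_G(u)p_G(v)$. Terms of the form $x_{uv}\log(\cdot)$ with $x_{uv}=0$ are
read as zero. We have $p_{G\cup\{u\}}(v)=x_{uv}/p_G(u)$ whenever $p_G(u)>0$, and
for fixed $v$ the sum of $x_{uv}$ over $u$ is $(r-1)p_G(v)$. Hence
\[
\E[\Phi(F_{s+1})\mid F_s=G]
=\frac1r\sum x_{uv}\log\frac{x_{uv}}{p_G(u)}
=\frac1r\sum x_{uv}\log\frac{x_{uv}}{y_{uv}}+\frac{r-1}r\,\Phi(G).
\]
The inequality $\log z\le z-1$, applied to $z=\sqrt{y/x}$, gives
\[
x\log(x/y)\ge2x-2\sqrt{xy}=(\sqrt x-\sqrt y)^2+x-y .
\]
Since $\sum x_{uv}=r(r-1)$ and $\sum y_{uv}\le r^2$, it follows that
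$\sum x_{uv}\log(x_{uv}/y_{uv})\ge\score(G)-r$. As $\Phi(G)\le0$ and $r\le b$,
we conclude that
\[
\E[\Phi(F_{s+1})\mid F_s=G]-\Phi(G)\ge\frac{\score(G)}b-1 .
\]
Taking expectations and summing over $m\le s<2m$, we obtain
\[
\sum_{s=m}^{2m-1}\E\score(F_s)\le b(b\log n+m)\le2b^2\log n .\qedhere
\]
\end{proof}

We shall need the covariance to be small for $J$ consecutive sample sizes.

\begin{lemma}\label{lem:level}
There is an integer $s$ with $m\le s\le2m-J$ such that
\[
\E\cov(F_{s+i})\le W^4q^{3/2}\qquad\text{for every }0\le i<J .
\]
\end{lemma}

\begin{proof}
The interval $[m,2m-1]$ contains $\lfloor m/J\rfloor\ge m/(2J)$ disjoint runs of
$J$ consecutive integers. By Lemma~\ref{lem:score} and \eqref{eq:params}, some
run $\{s,\dots,s+J-1\}$ satisfies
\[
\sum_{i=0}^{J-1}\E\score(F_{s+i})\le\frac{4Jb^2\log n}m
\le480\,t^3W^2q\log q\le W^6q .
\]
Now \eqref{eq:cs} and Jensen's inequality give
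$\E\cov(F_{s+i})\le2tq\cdot W^3\sqrt q\le W^4q^{3/2}$.
\end{proof}

From now on, fix such an $s$ and write $F=F_s$.

\subsection{Correlation estimates along lines}\label{sec:lines}

For a set $X$, let $X^{(j)}$ be the set of sequences of $j$ distinct elements of
$X$. For a line $\ell$ and $j\ge1$, define
\[
\Gamma_j(G,\ell)=\sum_{(v_1,\dots,v_{j+1})\in\ell^{(j+1)}}
\big|p_G(v_1,\dots,v_{j+1})-p_G(v_1,\dots,v_j)\,p_G(v_{j+1})\big| .
\]
This measures the effect of $j$ points of $\ell$ on one further point. The next
lemma is the heart of the proof.

\begin{lemma}\label{lem:extension}
For $1\le j<J$, we have
$\displaystyle\E\sum_{\ell:\,\ell\cap F=\emptyset}\Gamma_j(F,\ell)\le2W^{5j}q^{3/2}$.
\end{lemma}

\begin{proof}
Given a sequence $(v_1,\dots,v_j)$, write $S_i=\{v_1,\dots,v_i\}$, with
$S_0=\emptyset$. Put $v=v_{j+1}$. The corresponding term of $\Gamma_j(F,\ell)$
is zero if $p_F(S_j)=0$, and otherwise it equals
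$p_F(S_j)\,|p_{F\cup S_j}(v)-p_F(v)|$. Since
$p_F(S_j)=\PP(S_j\subseteq B\mid F)$, the quantity to be bounded is
\begin{equation}\label{eq:expand}
\E\sum_{\ell:\,\ell\cap F=\emptyset}\ \sum_{(v_1,\dots,v_j)\in(B\cap\ell)^{(j)}}\
\sum_{v\in\ell\setminus S_j}\big|p_{F\cup S_j}(v)-p_F(v)\big| .
\end{equation}
Call $\ell$ \emph{heavy} if $|B\cap\ell|>W^5$, and \emph{light} otherwise.

\begin{claim}\label{clm:heavy}
The heavy lines contribute at most $1$ to \eqref{eq:expand}.
\end{claim}

\begin{proof}
Given $B$, the set $F$ is a uniformly random $s$-subset of $B$. So a heavy line
$\ell$ is disjoint from $F$ with probability at most
\[
\Big(1-\frac{|B\cap\ell|}b\Big)^s\le e^{-W^5m/b}\le e^{-W^3/t}.
\]
There are $n\le(q+1)^2$ lines, and for each of them the two inner sums total at
most $(q+1)^J$. The contribution is thus at most
$\exp(84t\log q-W^3/t)$, which is at most $1$ by \eqref{eq:params}.
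\end{proof}

For the light lines we use
\[
\big|p_{F\cup S_j}(v)-p_F(v)\big|\le
\sum_{i=1}^j\big|p_{F\cup S_i}(v)-p_{F\cup S_{i-1}}(v)\big| .
\]
The $i$th term does not depend on $v_{i+1},\dots,v_j$, and on a light line these
points can be chosen in at most $W^{5(j-i)}$ ways. Hence the light lines
contribute at most $\sum_{i=1}^jW^{5(j-i)}T_i$, where
\[
T_i=\E\sum_{\ell:\,\ell\cap F=\emptyset}\ \sum_{(v_1,\dots,v_i)\in(B\cap\ell)^{(i)}}\
\sum_{v\in\ell\setminus S_i}\big|p_{F\cup S_i}(v)-p_{F\cup S_{i-1}}(v)\big| .
\]

\begin{claim}\label{clm:Ti}
For $1\le i\le j$, we have $T_i\le W^{4i}q^{3/2}$.
\end{claim}

\begin{proof}
By \eqref{eq:law},
\[
T_i=\binom bs^{-1}\sum d(H\cup S_i)\,\big|p_{H\cup S_i}(v)-p_{H\cup S_{i-1}}(v)\big| ,
\]
where the sum is over all $s$-sets $H$, all lines $\ell$ disjoint from $H$, and
all $(v_1,\dots,v_i,v)\in\ell^{(i+1)}$ with $d(H\cup S_i)>0$. For one term, set
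$G=H\cup S_{i-1}$ and $u=v_i$. Then $|G|=s+i-1$, and the term equals
\[
d(G\cup\{u\})\,\big|p_{G\cup\{u\}}(v)-p_G(v)\big|
=d(G)\,\big|p_G(u,v)-p_G(u)p_G(v)\big| .
\]
The triple $(G,u,v)$ determines $\ell$, since $\ell$ is the line through $u$ and
$v$. It then determines $H=G\setminus\ell$ and $S_{i-1}=G\cap\ell$. So each
triple arises from at most $(i-1)!$ terms, one for each ordering of $S_{i-1}$.
Using \eqref{eq:law} once more,
\[
T_i\le(i-1)!\binom bs^{-1}\sum_{|G|=s+i-1}d(G)\cov(G)
=(i-1)!\,\frac{\binom b{s+i-1}}{\binom bs}\,\E\cov(F_{s+i-1}).
\]
By \eqref{eq:params}, the factor in front of the expectation is at most
$(Jb/s)^{i-1}\le(JtW^2)^{i-1}\le W^{4(i-1)}$. The claim follows from
Lemma~\ref{lem:level}.
\end{proof}

By Claims~\ref{clm:heavy} and~\ref{clm:Ti}, the expression \eqref{eq:expand} is
at most
\[
1+\sum_{i=1}^jW^{5j-i}q^{3/2}\le2W^{5j}q^{3/2}.\qedhere
\]
\end{proof}

We can now compare $p_F$ with a product measure along a line. Define
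\[
\lambda_G(\ell)=\sum_{v\in\ell}p_G(v),\qquad
\err(G,\ell)=\sum_{S\subseteq\ell,\ |S|\le J}\Big|p_G(S)-\prod_{v\in S}p_G(v)\Big| ,
\]
and let $\mathcal L_G$ be the set of lines $\ell$ with $\ell\cap G=\emptyset$
and $\lambda_G(\ell)\le4t$.

\begin{lemma}\label{lem:product}
We have
$\displaystyle\E\sum_{\ell\in\mathcal L_F}\err(F,\ell)\le2W^{200t}q^{3/2}$.
\end{lemma}

\begin{proof}
For $1\le j\le J$, let
\[
\Delta_j(\ell)=\sum_{(v_1,\dots,v_j)\in\ell^{(j)}}
\Big|p_F(v_1,\dots,v_j)-\prod_{i=1}^jp_F(v_i)\Big| ,
\qquad
D_j=\E\sum_{\ell\in\mathcal L_F}\Delta_j(\ell).
\]
Then $D_1=0$. The triangle inequality gives
$\Delta_{j+1}(\ell)\le\Gamma_j(F,\ell)+\lambda_F(\ell)\Delta_j(\ell)$, so
Lemma~\ref{lem:extension} yields
\[
D_{j+1}\le2W^{5j}q^{3/2}+4tD_j\qquad\text{for }1\le j<J .
\]
Since $2+4t\le W$, induction gives $D_j\le W^{5j}q^{3/2}$ for all $j\le J$.
Finally, $\err(F,\ell)\le\sum_{j=1}^J\Delta_j(\ell)$ and
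$\sum_{j=1}^JW^{5j}\le2W^{5J}=2W^{200t}$.
\end{proof}

\subsection{Missed lines}\label{sec:missed}

The next lemma takes the place of a first moment test. It shows that near
independence of order $J$ certifies that a line is sometimes missed.

\begin{lemma}\label{lem:test}
Let $d(G)>0$. Let $\ell$ be a line with $\lambda_G(\ell)\le4t$ and with
$p_G(v)\le1-\eta/2$ for all $v\in\ell$. If every set of positive weight meets
$\ell$, then $\err(G,\ell)\ge W^{-8t}$.
\end{lemma}

\begin{proof}
Write $p_v=p_G(v)$, and let $A=\{v\in\ell:p_v>1/2\}$, so that $|A|\le8t$. Set
$k=32t-1$, and consider the polynomial
\[
P(x)=\prod_{v\in A}(1-x_v)\cdot
\sum_{S\subseteq\ell\setminus A,\ |S|\le k}(-1)^{|S|}\prod_{v\in S}x_v
\]
in the variables $(x_v)_{v\in\ell}$. It is multilinear of degree at most $J$,
and its coefficients lie in $\{0,1,-1\}$.

We claim that $P(x)\le0$ for every nonzero $x\in\{0,1\}^\ell$. If $x_v=1$ for
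some $v\in A$, then $P(x)=0$. Otherwise $x$ has $a\ge1$ ones, all outside $A$,
and since $k$ is odd,
\[
P(x)=\sum_{i=0}^k(-1)^i\binom ai=-\binom{a-1}k\le0 .
\]
Hence $P$ is nonpositive at the indicator vector of $B\cap\ell$ whenever
$\mu(B)>0$. Averaging over $B$ conditioned on $G\subseteq B$ replaces each
monomial $\prod_{v\in S}x_v$ by $p_G(S)$. The result is nonpositive, and it
differs from $P(p)$ by at most $\err(G,\ell)$. So $\err(G,\ell)\ge P(p)$.

It remains to bound $P(p)$ from below. Its first factor is at least
$(\eta/2)^{8t}$. For the second, apply the Bonferroni inequality of even order
$k+1=32t$ to independent events with probabilities $p_v$, where
$v\in\ell\setminus A$. As $1-z\ge4^{-z}$ for $0\le z\le1/2$, the second factor
is at least
\[
\prod_{v\in\ell\setminus A}(1-p_v)-\frac{(4t)^{32t}}{(32t)!}
\ge4^{-4t}-\Big(\frac e8\Big)^{32t}\ge\frac12\cdot2^{-8t}.
\]
Therefore $P(p)\ge\frac12(\eta/4)^{8t}\ge(\eta/8)^{8t}\ge W^{-8t}$, since
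$\log q\ge8$.
\end{proof}

We now combine the last two lemmas.

\begin{lemma}\label{lem:spread-misses}
If $\mu$ is a spread probability weight on $\binom Vb$, then some set of
positive weight is not a blocking set.
\end{lemma}

\begin{proof}
Suppose that every set of positive weight is a blocking set. For $G$ with
$d(G)>0$, let
\[
K_G=\{v\in V:p_G(v)>1-\eta/2\},
\]
and note that $G\subseteq K_G$.

\begin{claim}\label{clm:core}
With probability at least $1/2$, we have $|K_F|\ge q/2$.
\end{claim}

\begin{proof}
Suppose that $|K_F|<q/2$. Then fewer than $q(q+1)/2<n/2$ lines meet $K_F$. Also
$\sum_\ell\lambda_F(\ell)=(q+1)b<tn$, so fewer than $n/4$ lines have
$\lambda_F(\ell)>4t$. Each of the other lines, of which there are at least
$n/4$, belongs to $\mathcal L_F$ and satisfies the hypotheses of
Lemma~\ref{lem:test}. Thus
\[
\sum_{\ell\in\mathcal L_F}\err(F,\ell)\ge\frac n4\,W^{-8t}.
\]
By Lemma~\ref{lem:product}, Markov's inequality and \eqref{eq:hyp}, this has
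probability at most
\[
8W^{208t}q^{-1/2}\le8q^{208/500-1/2}\le\frac12 .\qedhere
\]
\end{proof}

The set $F$ takes at most $n^{2m}$ values. So there is a set $G$ such that
$K=K_G$ is a core and $\PP(F=G)\ge\frac12n^{-2m}$. By the definition of $K_G$,
\[
\E\big[\,|K\setminus B|\ \big|\ F=G\,\big]=\sum_{v\in K}(1-p_G(v))\le\frac{\eta|K|}2 .
\]
By Markov's inequality, $K$ captures $B$ with conditional probability at least
$1/2$. Hence the sets captured by $K$ have total weight at least
$\frac14n^{-2m}$, and $\mu$ is not spread.
\end{proof}

\section{Compression into cores}\label{sec:compression}

We now pass from weights to individual blocking sets. The following lemma is a
container theorem for the hypergraph of lines. Indeed, the complement of a
blocking set is an independent set of that hypergraph, and the lemma places it
inside the complement of a core, apart from a few points.

\begin{lemma}\label{lem:compression}
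Let $q$ be sufficiently large, let $0<\eta\le1/2$, and let $t$ be a positive
integer with $(\eta^{-1}\log q)^{500t}\le q$. In every projective plane of order
$q$ there is a family $\mathfrak C$ of point sets such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item every $K\in\mathfrak C$ has at least $q/2$ points;
\item for every blocking set $B$ with $|B|\le tq$, there is $K\in\mathfrak C$
with $|K\setminus B|\le\eta|K|$;
\item $|\mathfrak C|\le\exp(\eta^2q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every blocking set has more than $q$ points. Fix $b$ with $q<b\le tq$. We choose
cores one at a time until every blocking set of size $b$ is captured. As long as
some are not, let $\mu$ be the uniform weight on those. By
Lemma~\ref{lem:spread-misses}, $\mu$ is not spread. So some core captures at
least a fraction $\rho=\frac14n^{-2m}$ of them, and we choose that core next.

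There are at most $2^n$ sets at the start, and
$2^n(1-\rho)^{n/\rho}\le(2/e)^n<1$. The process therefore stops after at most
$n/\rho=4n^{2m+1}$ steps.

Let $\mathfrak C$ consist of all the cores chosen, over the at most $tq\le n/4$
values of $b$. Then (i) and (ii) hold. By \eqref{eq:params},
\[
\log|\mathfrak C|\le(2m+2)\log n\le9m\log q\le\frac{18q\log q}{W^2}
=\frac{18\eta^2q}{\log q}\le\eta^2q ,
\]
which is (iii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:random} and~\ref{thm:design}}\label{sec:proofs}

We use the standard Chernoff bounds for binomial and hypergeometric random
variables~\cite[Chapter~2]{JLR}. In particular, a binomial variable with mean
$M$ is at most $M/2$ with probability at most $e^{-M/8}$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We begin with the lower bound. Set
\[
\eta=\frac\delta8,\qquad W=\eta^{-1}\log q,\qquad x=\frac{\log q}{500\log W}.
\]
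Since $\log W\le2\log(\delta^{-1}\log q)$, it is enough to show that
$\tau(R_\delta)\ge xq/2$ with high probability. If $x<1$, this holds because
every blocking set has more than $q$ points.

So suppose that $x\ge1$, which implies $\delta\ge q^{-1/500}$. Let
$t=\lfloor x\rfloor\ge x/2$. Then $W^{500t}\le q$, so
Lemma~\ref{lem:compression} provides a family $\mathfrak C$. For
$K\in\mathfrak C$, the variable $|K\setminus R_\delta|$ is binomial with mean
$\delta|K|\ge\delta q/2$. Thus the probability that
$|K\setminus R_\delta|\le\delta|K|/2$ for some $K\in\mathfrak C$ is at most
\[
\exp\Big(\frac{\delta^2q}{64}-\frac{\delta q}{16}\Big)\le e^{-\delta q/32}=o(1).
\]
On the other hand, if $R_\delta$ contains a blocking set $B$ with $|B|\le tq$,
then some $K\in\mathfrak C$ satisfies
$|K\setminus R_\delta|\le|K\setminus B|\le\delta|K|/8$. Hence, with high
probability, $\tau(R_\delta)>tq\ge xq/2$.

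For the upper bound, let $k=\lceil2\log q/\log\delta^{-1}\rceil$, and note that
$k\le q$. Fix $k$ lines through a point $z$, and let $B_0$ be the set of points
of $R_\delta$ on these lines. Then $|B_0|\le kq+1$. Each of the $q^2$ lines
avoiding $z$ meets the chosen lines in $k$ distinct points, so it misses $B_0$
with probability $\delta^k\le q^{-2}$. By Markov's inequality, at most $q$ of
these lines miss $B_0$, except with probability at most $1/q$. Moreover, every
line meets $R_\delta$, except with probability at most $n2^{-q-1}$. Add to $B_0$
one point of $R_\delta$ from each missed line avoiding $z$, and one from each of
the $q+1$ lines through $z$. This gives a blocking set inside $R_\delta$ of size
at most
\[
kq+2q+2\le\frac{2q\log q}{\log\delta^{-1}}+4q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $q$ be the least prime with $q^2(1-2/\log q)\ge N$. By the prime number
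theorem, $q=(1+o(1))\sqrt N$. Take a projective plane of order $q$, and let
$\delta=1/\log q$. By the Chernoff bound, $|R_\delta|\ge N$ with high
probability. Condition on this event, and let $X$ be a uniformly random
$N$-subset of $R_\delta$.

By symmetry, $X$ is a uniformly random $N$-subset of the plane. The
hypergeometric Chernoff bound and a union bound over the lines show that, with
high probability, every line has $N(q+1)/n\pm q^{2/3}=(1+o(1))\sqrt N$ points in
$X$. By Theorem~\ref{thm:random}, with high probability we also have
\[
\tau(X)\ge\tau(R_\delta)\ge\frac{q\log q}{4000\log\log q}.
\]
Fix a set $X$ with both properties.

The traces of the lines on $X$ are the blocks of a pairwise balanced design on
$N$ points, and they all have size $(1+o(1))\sqrt N$. A blocking set $B$ of this
design is a blocking set of the plane contained in $X$, so $|B|\ge\tau(X)$. Each
point lies on $q+1$ of the $n\le(q+1)^2$ lines. Therefore some block contains at
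least
\[
\frac{|B|}{q+1}=\Omega\Big(\frac{\log N}{\log\log N}\Big)
\]
points of $B$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Two questions are left open by this work.

\smallskip
\noindent\textbf{The remaining factor for a random half.}
When $\delta=1/2$, the bounds in Theorem~\ref{thm:random} differ by a factor of
order $\log\log q$. The loss has a single source. Naming a point of the sample
$F$ costs about $\log q$ bits, while a point of a core gains only a constant
number of bits in the union bound. So the sample can be at most a
$1/\log q$ fraction of $B$, and then each step from $j$ to $j+1$ collinear
points costs a power of $\log q$. The following strengthening of
Conjecture~\ref{conj:alon}, suggested by Alon~\cite{Alon}, seems to need a
cheaper description of the cores.

\begin{question}
Is $\tau(R_{1/2})=\Theta(q\log q)$ with high probability, in every projective
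plane of order $q$?
\end{question}

\smallskip
\noindent\textbf{Blocking sets of the plane itself.}
Erd\H{o}s also asked whether there is an absolute constant $C$ such that every
finite projective plane has a blocking set with at most $C$ points on each line;
see~\cite{Erdos,ESS}. Theorem~\ref{thm:design} does not decide this, since our
designs are obtained by deleting points. It does show that a positive answer
would have to use more than the design property and the approximate size of the
blocks. Such a blocking set has at most $C(q+1)$ points, so
Lemma~\ref{lem:compression} applies with $t=2C$ and $\eta=q^{-1/(2000C)}$. Thus
each of them contains almost all of one of at most $\exp(q^{1-1/(1000C)})$
cores. It would be interesting to describe these cores in the Desarguesian
planes of prime order.

\end{document}
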